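\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{propositiondefinition}[theorem]{Proposition-Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\du}{\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\U}{\operatorname{U}(1)}
\newcommand{\Cstar}{\ensuremath{\mathrm{C}^\ast}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lip}[2]{{}_B\langle #1,#2\rangle}
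\newcommand{\dPic}{\textnormal{\textsc{DPic}}}
\newcommand{\dCirc}{\textnormal{\textsc{DCirc}}}
\newcommand{\Gauge}{\textnormal{\textsc{Gauge}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ver}{ver}
\DeclareMathOperator{\Hor}{Hor}
\DeclareMathOperator{\CE}{CE}

\begin{document}

\title[Principal \texorpdfstring{\(\U\)}{U(1)}-bundles by generators and relations]{Noncommutative principal \texorpdfstring{\(\U\)}{U(1)}-bundles with connection by generators and relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of \'{C}a\'{c}i\'{c}'s theorem that \(\kappa\)-differentiable quantum principal \(\U\)-bundles with connection are equivalent to Hermitian line bimodules with connection whose curvature commutes with sections up to the factor \(\kappa\).
We present the horizontal forms on the total space as a Cuntz--Pimsner ring over the exterior algebra of the base.
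The product, the involution and the covariant derivative then descend from a free algebra, and the curvature condition is checked on generators.
No coherent \(2\)-groups, bar categories, or tensor products of connections are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

An electromagnetic potential can be described either as a unitary connection on a Hermitian line bundle or as a connection on a principal \(\U\)-bundle.
In noncommutative (NC) geometry, the first description leads to connections on projective modules, as in Connes--Rieffel~\cite{CR}, and the second leads to the quantum principal bundles of Brzezi\'{n}ski--Majid~\cite{BrM} and \DJ{}ur\dj{}evi\'{c}~\cite{Dj97}.
The central theorem of \'{C}a\'{c}i\'{c}'s foundational paper~\cite[Cor.\ 3.48]{Cacic} says that the two descriptions still agree, provided that the calculus on \(\U\) is deformed by a parameter \(\kappa\) matching the curvature of the line bundle.

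The original proof, which is the only one known to us, builds the total space from all integer tensor powers of the line bundle.
It first makes line bimodules with connection into a coherent \(2\)-group.
The classification theorems of S\'{i}nh and Joyal--Street then supply an associative product on the sum of the tensor powers~\cite[Cor.\ 2.9]{Cacic}.
The Ulbrich--Laplaza coherence theorem and a series of diagram chases supply the involution~\cite[Thm 3.7]{Cacic}.
Finally, the norm is obtained from the theory of Fell bundles, and the total calculus from structure theorems of \DJ{}ur\dj{}evi\'{c}~\cite{Dj97} and Beggs--Majid~\cite{BeMa}.

We proceed in the opposite order.
We start with a free algebra, where associativity, the involution and the Leibniz rule hold by construction, and impose the Cuntz--Pimsner relations with coefficients in the \emph{whole exterior algebra} of the base.
The axioms of a Hermitian bimodule connection say that all but one of these relations can be differentiated.
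The remaining relation sets an idempotent equal to zero, and every derivation preserves the ideal generated by an idempotent.
Thus no connection on a tensor product or a dual has to be constructed, and no question of coherence arises.
The only outside input is textbook material on \Cstar-algebras and Hilbert modules~\cite[Ch.\ 1]{Lance}: the Cauchy--Schwarz inequality, the \Cstar-algebra of adjointable operators, and the fact that injective \(\ast\)-homomorphisms of \Cstar-algebras are isometric.

The ingredients have precedents.
The relations and the Fock representation are due to Pimsner~\cite{Pimsner} and, for rings, to Carlsen--Ortega~\cite{CO}.
Chen--Wang~\cite{CW} descend a differential from a tensor algebra to a Leavitt algebra in a different setting, by computing that a Casimir element is closed; the remark on idempotents that we use instead is folklore.
Our use of frames is standard for strongly graded rings~\cite{Dade}, and our norm is the usual one from the regular representation~\cite{Exel}.
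The splitting of the total calculus by a connection form is \DJ{}ur\dj{}evi\'{c}'s idea~\cite{Dj97}, and we prove the case that we need.
Without calculi, the correspondence goes back to Abadie--Eilers--Exel~\cite{AEE}, Beggs--Brzezi\'{n}ski~\cite{BeBrz} and Arici--Kaad--Landi~\cite{AKL}.
The Tannakian reconstruction of \DJ{}ur\dj{}evi\'{c}~\cite{Dj96} and Salda\~{n}a~\cite{Saldana} includes calculi but takes all associated bundles as input.
Recently, Arnlind--Wagner~\cite{AW} lifted derivations of a ring to strongly \(\bZ\)-graded extensions, starting from a connection on the component of weight one; they take the graded ring as given and use factor systems and induced connections on the other components.

\subsection*{Overview of results}

In \S\ref{sec:2}, we recall the definitions of~\cite{Cacic}, with no added hypotheses, together with the functors
\[
	\Gauge_\kappa(B) \xrightarrow{\ \Hor_\kappa\ } \dCirc_\hor(B) \xrightarrow{\ \cL\ } \dPic(B)
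\]
that pass from a principal bundle with connection to its horizontal calculus and then to its associated line bimodule with connection.

In \S\ref{sec:3}, we prove that \(\cL\) is an equivalence (Theorem~\ref{thm:horizontal}).
We then prove the main theorem (Theorem~\ref{thm:main}): the functor \(\cL \circ \Hor_\kappa\) is an equivalence onto the category of line bimodules \(E\) with connection whose curvature \(\bF\) satisfies \(x\bF = \kappa \bF x\) for all \(x \in E\).
The results of~\cite{Cacic} on general coherent \(2\)-groups and on Riemannian structures are neither used nor reproved here.

\section{NC line bundles and principal \texorpdfstring{\(\U\)}{U(1)}-bundles with connection}\label{sec:2}

In this section, we set up the categories and functors in the main theorem.
All algebras are unital and complex.
A \emph{graded \(\ast\)-algebra} is an \(\bN_0\)-graded algebra \(A = \bigoplus_n A^n\) with a degree-preserving antilinear involution satisfying \((\alpha\beta)^\ast = (-1)^{|\alpha||\beta|}\beta^\ast\alpha^\ast\).
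A \emph{\(\ast\)-quasi-\textsc{dga}} is a graded \(\ast\)-algebra with a graded derivation \(\du\) of degree \(1\) that commutes with \(\ast\); its square \(\du^2\) is then an ordinary derivation that commutes with \(\ast\).
It is a \emph{\(\ast\)-exterior algebra} if \(\du^2 = 0\) and \(A\) is generated by \(A^0\) and \(\du A^0\).

All \(\U\)-actions are of finite type and preserve the structure present.
Such an action amounts to a second grading \(A = \bigoplus_{k \in \bZ} A_k\) by \emph{weight}, where \(z \in \U\) acts on \(A_k\) by \(z^k\).
Weights add under multiplication, change sign under \(\ast\), and are preserved by \(\du\).

Throughout, we fix \(\kappa > 0\), a pre-\Cstar-algebra \(B\) with completion \(\mathfrak{B}\), and a \(\ast\)-exterior algebra \((\Omega_B,\du_B)\) with \(\Omega_B^0 = B\).

\subsection{Hermitian line bimodules with connection}

We write the inner product on the conjugate bimodule in~\cite[\S 2.2]{Cacic} as a left inner product.

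\begin{definition}[{cf.\ \'{C}a\'{c}i\'{c}~\cite[\S 2.2]{Cacic}}]
A \emph{Hermitian line \(B\)-bimodule} is a \(B\)-bimodule \(E\) with two conjugate-symmetric \(B\)-valued pairings, \(\ip{x}{y}\) right \(B\)-linear in \(y\) and \(\lip{x}{y}\) left \(B\)-linear in \(x\), such that
\begin{gather}
	\ip{x}{by} = \ip{b^\ast x}{y}, \qquad \lip{x}{yb} = \lip{xb^\ast}{y}, \qquad \lip{x}{y}z = x\ip{y}{z}, \label{eq:line}\\
	\|\ip{bx}{bx}\| \leq \|b\|^2\|\ip{x}{x}\|, \qquad \|\lip{xb}{xb}\| \leq \|b\|^2 \|\lip{x}{x}\| \label{eq:bounded}
\end{gather}
for all \(b \in B\) and \(x,y,z \in E\), and such that there exist finite families \((e_i)\) and \((\epsilon_j)\) in \(E\) with \(\sum_i \lip{e_i}{e_i} = 1 = \sum_j \ip{\epsilon_j}{\epsilon_j}\).
\end{definition}

Set \(M \coloneqq E \otimes_B \Omega_B\), identify \(E\) with \(M^0\), and extend the right inner product to \(M\) by \(\ip{x \otimes \alpha}{y \otimes \beta} \coloneqq \alpha^\ast\ip{x}{y}\beta\).
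For \(\xi,\eta \in M\) and \(\beta \in \Omega_B\), we have
\begin{equation}\label{eq:ip}
	\ip{\xi}{\eta\beta} = \ip{\xi}{\eta}\beta, \qquad \ip{\xi}{\eta}^\ast = (-1)^{|\xi||\eta|}\ip{\eta}{\xi}, \qquad \xi = \sum\nolimits_i e_i\ip{e_i}{\xi},
\end{equation}
where the last identity follows from \eqref{eq:line}.

\begin{definition}[{Beggs--Majid~\cite{BeMa18}, \'{C}a\'{c}i\'{c}~\cite[\S 2.3]{Cacic}}]
A \emph{Hermitian bimodule connection} on \(E\) is a pair \((\sigma,\nabla)\) of the following kind.
\begin{enumerate}[leftmargin=*]
	\item The map \(\sigma : \Omega_B \otimes_B E \to M\) is an isomorphism of graded \(B\)-bimodules with \(\sigma(1 \otimes x) = x\), such that \(\beta(x \otimes \alpha) \coloneqq \sigma(\beta \otimes x)\alpha\) makes \(M\) an \(\Omega_B\)-bimodule.
	\item The map \(\nabla : M \to M\) is \(\bC\)-linear of degree \(1\) and satisfies
	\begin{gather}
		\nabla(\xi\beta) = (\nabla\xi)\beta + (-1)^{|\xi|}\xi\,\du_B\beta, \qquad \nabla(\beta\xi) = (\du_B\beta)\xi + (-1)^{|\beta|}\beta\nabla\xi, \label{eq:leibniz}\\
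		\du_B\ip{\xi}{\eta} = \ip{\nabla\xi}{\eta} + (-1)^{|\xi|}\ip{\xi}{\nabla\eta}. \label{eq:hermitian}
	\end{gather}
\end{enumerate}
The triples \((E,\sigma,\nabla)\) are the objects of the category \(\dPic(B)\).
An arrow is a \(B\)-bimodule isomorphism \(u : E \to E'\) that preserves right inner products and satisfies \(\nabla' u(x) = (u \otimes \id)\nabla x\) for all \(x \in E\).
\end{definition}

As usual, \(\nabla\) is the unique extension of its restriction to \(E\) by the right Leibniz rule, and \eqref{eq:hermitian} follows from the case \(\xi,\eta \in E\).
We record two consequences of the fact that \(B\) and \(\du_B B\) generate \(\Omega_B\).
First,
\begin{equation}\label{eq:adjoint}
	\forall \beta \in \Omega_B, \, \forall \xi,\eta \in M, \quad \ip{\beta\xi}{\eta} = (-1)^{|\beta||\xi|}\ip{\xi}{\beta^\ast\eta}.
\end{equation}
Indeed, this holds for \(\beta = b \in B\) by \eqref{eq:line}, follows for \(\beta = \du_B b\) by differentiating that case, and is stable under products.
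Second, if \(u\) is an arrow, then \(u \otimes \id : M \to M'\) intertwines the connections and is an isomorphism of \(\Omega_B\)-bimodules, since \((\du_B b)\xi = \nabla(b\xi) - b\nabla\xi\).

\subsection{Quantum principal \texorpdfstring{\(\U\)}{U(1)}-bundles with connection}

We treat the structure maps identifying \(B\) and \(\Omega_B\) with subalgebras as inclusions.

\begin{definition}[{\'{C}a\'{c}i\'{c}~\cite[\S\S 3.2--3.3]{Cacic}}]
A \emph{topological quantum principal \(\U\)-bundle} over \(B\) is a pre-\Cstar-algebra \(P\) with an isometric \(\U\)-action, such that \(P_0 = B\) isometrically and there exist finite families \((e_i)\) and \((\epsilon_j)\) in \(P_1\) with \(\sum_i e_ie_i^\ast = 1 = \sum_j \epsilon_j^\ast\epsilon_j\).

An object of \(\dCirc_\hor(B)\) is a \(\ast\)-quasi-\textsc{dga} \((H,D)\) with \(\U\)-action, such that \(P \coloneqq H^0\) is a topological quantum principal \(\U\)-bundle over \(B\) and \((H_0,D) = (\Omega_B,\du_B)\).
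An arrow is an equivariant isomorphism of \(\ast\)-quasi-\textsc{dga} that is isometric on \(P\) and the identity on \(\Omega_B\).
\end{definition}

Taking all \(|k|\)-fold products of the \(e_i\) if \(k \geq 0\), and of the \(\epsilon_j^\ast\) if \(k < 0\), we obtain for each \(k \in \bZ\) a finite family \((v_a)\) with
\begin{equation}\label{eq:frame}
	v_a \in P_k, \qquad \sum\nolimits_a v_av_a^\ast = 1.
\end{equation}
Hence \(h = \sum_a v_a(v_a^\ast h)\) for \(h \in H_k\), so that \(H = P \cdot \Omega_B\).
In particular, the further requirement \(H = P \cdot \Omega_B \cdot P\) of~\cite{Cacic} is automatic.

Given a graded \(\ast\)-algebra \(A\) with \(\U\)-action, let \(A[t] = A \oplus tA\) be the truncated skew polynomial algebra obtained by adjoining an element \(t\) of degree \(1\) and weight \(0\) subject to
\begin{equation}\label{eq:skew}
	t^\ast = t, \qquad t^2 = 0, \qquad t\omega = (-1)^{|\omega|}\kappa^{-k}\omega t \quad (\omega \in A_k).
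\end{equation}
Let \([k] \coloneqq (1-\kappa^k)/(1-\kappa)\), with \([k] \coloneqq k\) if \(\kappa = 1\), and define \(\partial_t : A \to A[t]\) by
\[
	\forall k \in \bZ, \, \forall \omega \in A_k, \quad \partial_t\omega \coloneqq 2\pi\iu[k]\,t\omega.
\]
Since \([k+l] = [k] + \kappa^k[l]\) and \([-k] = -\kappa^{-k}[k]\), the map \(\partial_t\) is a graded derivation that commutes with \(\ast\).
If \((A,\du)\) is a \(\ast\)-quasi-\textsc{dga}, its \emph{\(\kappa\)-deformed Chevalley--Eilenberg extension} \(\CE_\kappa(A,\du)\) is \(A[t]\) with the derivation that equals \(\du + \partial_t\) on \(A\) and vanishes on \(t\).

\begin{definition}[{\'{C}a\'{c}i\'{c}~\cite[\S 3.4]{Cacic}; cf.~\cite{BrM,Dj97,BeMa}}]\label{def:gauge}
A \emph{\(\kappa\)-differentiable quantum principal \(\U\)-bundle with connection} over \(B\) is a triple \((\Omega,\du,\Pi)\) of the following kind.
\begin{enumerate}[leftmargin=*]
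	\item The pair \((\Omega,\du)\) is a \(\ast\)-exterior algebra with \(\U\)-action, and \(P \coloneqq \Omega^0\) is a topological quantum principal \(\U\)-bundle over \(B\).
	\item The identity of \(P\) extends, necessarily uniquely, to an equivariant morphism of \(\ast\)-quasi-\textsc{dga} \(\ver : (\Omega,\du) \to \CE_\kappa(\Omega,\du)\).
	\item The \(\ast\)-subalgebra \(\Omega_\hor \coloneqq \{\omega \in \Omega \mid \ver\omega = \omega\}\) satisfies \(((\Omega_\hor)_0,\du) = (\Omega_B,\du_B)\) and \(\Omega_\hor = P \cdot \Omega_B \cdot P\).
	\item The map \(\Pi\) is an idempotent, equivariant, degree-preserving \(\ast\)-homomorphism of \(\Omega\) onto \(\Omega_\hor\), such that \((\omega - \Pi\omega)^2 = 0\) for all \(\omega \in \Omega^1\).
\end{enumerate}
These triples are the objects of \(\Gauge_\kappa(B)\).
An arrow is an equivariant isomorphism of \(\ast\)-quasi-\textsc{dga} that is isometric on \(P\), is the identity on \(\Omega_B\), and intertwines the maps \(\Pi\).
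\end{definition}

\subsection{Associated line bimodules}

Since \(\Pi\) is a \(\ast\)-homomorphism fixing \(\Omega_\hor\), restriction to horizontal forms defines a functor
\[
	\Hor_\kappa : \Gauge_\kappa(B) \to \dCirc_\hor(B), \qquad (\Omega,\du,\Pi) \mapsto (\Omega_\hor,\Pi \circ \du).
\]

Now let \((H,D)\) be an object of \(\dCirc_\hor(B)\).
Then \(E \coloneqq P_1\) is a Hermitian line \(B\)-bimodule with \(\ip{x}{y} \coloneqq x^\ast y\) and \(\lip{x}{y} \coloneqq xy^\ast\).
The multiplication maps \(E \otimes_B \Omega_B \to H_1\) and \(\Omega_B \otimes_B E \to H_1\) are bijective, with respective inverses
\[
	\xi \mapsto \sum\nolimits_i e_i \otimes e_i^\ast\xi, \qquad \xi \mapsto \sum\nolimits_j \xi\epsilon_j^\ast \otimes \epsilon_j.
\]
Use the first multiplication map to identify \(M\) with \(H_1\), let \(\sigma\) be the second, and let \(\nabla\) be the restriction of \(D\) to \(H_1\).
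Then \(\ip{\xi}{\eta} = \xi^\ast\eta\), so that \eqref{eq:leibniz} and \eqref{eq:hermitian} are instances of the Leibniz rule for \(D\).
Restricting arrows to \(P_1\), we obtain a functor
\[
	\cL : \dCirc_\hor(B) \to \dPic(B), \qquad (H,D) \mapsto (E,\sigma,\nabla),
\]
which is denoted by \(\epsilon_1 \circ \hat{\cL}\) in~\cite{Cacic}.

\section{Reconstruction by generators and relations}\label{sec:3}

We now invert these functors, beginning with \(\cL\).
The curvature and the parameter \(\kappa\) enter only when we invert \(\Hor_\kappa\).

\subsection{Horizontal calculi as Cuntz--Pimsner rings}

\begin{theorem}[{\'{C}a\'{c}i\'{c}~\cite[Cor.\ 3.30]{Cacic}}]\label{thm:horizontal}
The functor \(\cL : \dCirc_\hor(B) \to \dPic(B)\) is an equivalence of categories.
\end{theorem}

Fix an object \((E,\sigma,\nabla)\) of \(\dPic(B)\), and let \(M^\ast = \{\xi^\ast \mid \xi \in M\}\) be the complex conjugate of the graded vector space \(M\).
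Let \(R\) be the tensor algebra over \(\bC\) of \(\Omega_B \oplus M \oplus M^\ast\), with product written as a dot, and give the three summands the weights \(0\), \(1\) and \(-1\).
The involution of \(\Omega_B\) and the exchange \(\xi \leftrightarrow \xi^\ast\) make \(R\) a graded \(\ast\)-algebra.
By freeness, the assignments
\[
	D\beta \coloneqq \du_B\beta, \qquad D\xi \coloneqq \nabla\xi, \qquad D(\xi^\ast) \coloneqq (\nabla\xi)^\ast
\]
extend uniquely to a graded derivation \(D\) of \(R\).
It commutes with \(\ast\) because it does so on generators.

Let \(T\) be the quotient of \(R\) by the \(\ast\)-ideal generated by the elements
\begin{equation}\label{eq:relations}
	1_R - 1_B, \qquad \alpha\cdot\beta - \alpha\beta, \qquad \beta\cdot\xi - \beta\xi, \qquad \xi\cdot\beta - \xi\beta, \qquad \xi^\ast\cdot\eta - \ip{\xi}{\eta}
\end{equation}
for \(\alpha,\beta \in \Omega_B\) and \(\xi,\eta \in M\).
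Finally, set
\[
	H_E \coloneqq T/TQT, \qquad Q \coloneqq 1 - \sum\nolimits_i e_i\cdot e_i^\ast \in T.
\]
Both gradings and the involution pass to \(T\) and \(H_E\).

\begin{lemma}\label{lem:algebra}
The derivation \(D\) descends to \(H_E\), and the natural maps \(\Omega_B \to (H_E)_0\) and \(M \to (H_E)_1\) are bijective.
Moreover, \(x \cdot y^\ast = \lip{x}{y}\) in \(H_E\) for all \(x,y \in E\), and \((H_E)_k\) is spanned by \(k\)-fold products of elements of \(M\) for each \(k \geq 1\).
\end{lemma}

\begin{proof}
First, we show that \(D\) descends.
By the Leibniz rule for \(\du_B\) together with \eqref{eq:leibniz} and \eqref{eq:hermitian}, the linear span of the elements \eqref{eq:relations} is stable under \(D\).
Hence \(D\) descends to \(T\).
In \(T\), we have \(Q\cdot\xi = \xi - \sum_i e_i\ip{e_i}{\xi} = 0\) for all \(\xi \in M\), so that \(Q^2 = Q\).
Therefore
\[
	DQ = (DQ)\cdot Q + Q\cdot DQ \in TQT,
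\]
and \(D\) descends to \(H_E\).

Next, we prove surjectivity.
For \(x,y \in E\), we compute in \(H_E\) that
\[
	x\cdot y^\ast = \sum\nolimits_i x\ip{y}{e_i}\cdot e_i^\ast = \sum\nolimits_i \lip{x}{y}e_i\cdot e_i^\ast = \lip{x}{y}.
\]
Since \(\sigma\) is surjective, \(M\) is spanned by the elements \(\beta x\).
It follows that \(\xi\cdot\eta^\ast\), like \(\xi^\ast\cdot\eta\), lies in the image of \(\Omega_B\) for all \(\xi,\eta \in M\).
Thus every word in the generators reduces to an element of \(\Omega_B\), a word in \(M\) alone, or a word in \(M^\ast\) alone.
This proves surjectivity and the last assertion.

Finally, we prove injectivity.
Let \(R\) act on the Fock module \(\bigoplus_{n \geq 0} M^{\otimes n}\), where tensor products are taken over \(\Omega_B\) and \(M^{\otimes 0} = \Omega_B\), by
\[
	\beta : \zeta \mapsto \beta\zeta, \qquad \xi : \zeta \mapsto \xi \otimes \zeta, \qquad \xi^\ast : \eta \otimes \zeta \mapsto \ip{\xi}{\eta}\zeta,
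\]
with \(\xi^\ast\) vanishing on \(M^{\otimes 0}\).
The elements \eqref{eq:relations} act as zero by construction, and their adjoints do so by \eqref{eq:ip} and \eqref{eq:adjoint}.
Hence \(T\) acts.
The element \(Q\) annihilates \(M^{\otimes n}\) for \(n \geq 1\), so each element of \(TQT\) annihilates \(M^{\otimes n}\) for all large \(n\).
To see that \(\Omega_B \to H_E\) is injective, it therefore suffices to show that \(\Omega_B\) acts faithfully on every \(M^{\otimes n}\).

This is clear for \(n = 0\).
Assume it for \(n\), and suppose that \(\beta\) annihilates \(M^{\otimes(n+1)}\).
For \(x \in E\), each \(\ip{e_i}{\beta x} = e_i^\ast\cdot\beta\cdot x\) annihilates \(M^{\otimes n}\) and so vanishes.
Thus \(\beta x = 0\) by \eqref{eq:ip}, and \(\beta \otimes x = 0\) in \(\Omega_B \otimes_B E\) by injectivity of \(\sigma\).
Taking \(x = e_i\), applying \(\id \otimes \lip{\cdot}{e_i}\) and summing over \(i\) gives \(\beta = 0\), as required.
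Lastly, if \(\xi \in M\) vanishes in \(H_E\), then so does each \(\ip{e_i}{\xi} = e_i^\ast\cdot\xi\).
Hence \(\ip{e_i}{\xi} = 0\) in \(\Omega_B\), and \(\xi = 0\) by \eqref{eq:ip}.
\end{proof}

From now on, we regard \(\Omega_B\) and \(M\) as subspaces of \(H_E\) and omit the dots.
Since \(\sum_i e_ie_i^\ast = 1 = \sum_j \epsilon_j^\ast\epsilon_j\) in \(H_E\), the families \eqref{eq:frame} are available.

\begin{lemma}\label{lem:norm}
The \(\ast\)-algebra \(P \coloneqq H_E^0\) has exactly one \(\U\)-invariant \Cstar-norm extending the norm of \(B\).
\end{lemma}

\begin{proof}
By \eqref{eq:frame}, the map \(q \mapsto (v_a^\ast q)_a\) embeds the right \(B\)-module \(P_k\) in some \(\mathfrak{B}^N\) and carries the pairing \(q^\ast q'\) to the standard inner product.
Hence the orthogonal sum \(P = \bigoplus_k P_k\) completes to a Hilbert \(\mathfrak{B}\)-module \(X\).

By \eqref{eq:bounded} and the Cauchy--Schwarz inequality, the map \(b \mapsto x^\ast by\) is bounded on \(B\) whenever \(x,y \in P_1\) or \(x,y \in P_{-1}\).
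For \(q \in P_k\) with \(k \neq 0\), the map \(b \mapsto q^\ast bq\) is a finite sum of composites of such maps by Lemma~\ref{lem:algebra}.
It is therefore bounded, as it also is for \(k = 0\).
It sends \(c^\ast c\) to \((cq)^\ast(cq) \geq 0\) for \(c \in B\), so it extends to a positive map on \(\mathfrak{B}\).
Consequently,
\[
	\forall p \in P_l, \, \forall q \in P_k, \quad (pq)^\ast(pq) = q^\ast(p^\ast p)q \leq \|p^\ast p\|\,q^\ast q.
\]
Summing over \(k\), we see that left multiplication by \(p \in P_l\) extends to an operator \(\lambda(p)\) on \(X\) of norm at most \(\|p^\ast p\|^{1/2}\), with adjoint \(\lambda(p^\ast)\).
Since \(\lambda(p)1 = p\), the resulting \(\ast\)-representation \(\lambda\) of \(P\) is injective, and it is isometric on \(B\).
The \(\U\)-action is implemented by unitaries on \(X\), so \(\|\lambda(\cdot)\|\) is a norm of the required kind.

Conversely, let \(\mathfrak{P}\) be the completion of \(P\) in any such norm.
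The \(\U\)-action extends to a strongly continuous action on \(\mathfrak{P}\), and averaging gives a conditional expectation \(\bE : \mathfrak{P} \to \mathfrak{B}\) that extends the projection of \(P\) onto \(P_0\).
It is faithful, since a non-zero continuous function from \(\U\) to the positive cone has non-zero integral.
As \(P\) is dense in \(\mathfrak{P}\), the completion of \(\mathfrak{P}\) for the inner product \(\bE(p^\ast q)\) is \(X\).
Left multiplication is thus an injective, hence isometric, \(\ast\)-representation of \(\mathfrak{P}\) on \(X\) that extends \(\lambda\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:horizontal}]
By Lemmas~\ref{lem:algebra} and~\ref{lem:norm}, the pair \((H_E,D)\) is an object of \(\dCirc_\hor(B)\) with \(\cL(H_E,D) = (E,\sigma,\nabla)\).
Hence \(\cL\) is essentially surjective.

Next, we show that every arrow \(u : (E,\sigma,\nabla) \to \cL(H',D')\) extends to an arrow \(f_u : (H_E,D) \to (H',D')\).
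The maps \(\id_{\Omega_B}\) and \(u \otimes \id : M \to H'_1\) respect the relations \eqref{eq:relations}.
Moreover, left multiplication by \(1 - \sum_i u(e_i)u(e_i)^\ast\) annihilates \(u(E) = P'_1\), so this element vanishes because \(1 \in P'_1 \cdot P'_{-1}\).
We obtain a \(\ast\)-homomorphism \(f_u : H_E \to H'\) that preserves both gradings.
It intertwines \(D\) and \(D'\) because it does so on generators.
Since \(f_u\) is the identity in weight \(0\), it is bijective: by \eqref{eq:frame}, its inverse in weight \(k\) is
\[
	h' \mapsto \sum\nolimits_a v_a\,\bigl(f_u(v_a)^\ast h'\bigr).
\]
It is isometric in degree \(0\) by the uniqueness in Lemma~\ref{lem:norm}.

Finally, take \((E,\sigma,\nabla) = \cL(H,D)\).
Then \(f_u \circ f_{\id}^{-1} : (H,D) \to (H',D')\) extends \(u\), so \(\cL\) is full.
Surjectivity of \(f_{\id}\) shows that \(H\) is generated as a \(\ast\)-algebra by \(\Omega_B\) and \(E\), so \(\cL\) is faithful.
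\end{proof}

\subsection{Curvature}

The standard properties of curvature can now be read off from the algebra \(H_E\).

\begin{propositiondefinition}[{Beggs--Majid~\cite{BeMa18}, cf.\ \'{C}a\'{c}i\'{c}~\cite[\S 2.4]{Cacic}}]\label{propdef:curvature}
Let \((E,\sigma,\nabla)\) be an object of \(\dPic(B)\).
Its \emph{curvature} is the unique \(\bF \in \Omega_B^2\) such that \(\nabla^2\xi = \iu\,\xi\bF\) for all \(\xi \in M\).
The form \(\bF\) is central in \(\Omega_B\), closed, and self-adjoint.
\end{propositiondefinition}

\begin{proof}
We work in \(H_E\), where \(D^2\) is a derivation that vanishes on \(\Omega_B\).
Set \(\bF \coloneqq -\iu\sum_j \epsilon_j^\ast D^2\epsilon_j\).
For \(\xi \in M\), we have \(\xi\epsilon_j^\ast \in \Omega_B\), and so
\[
	D^2\xi = D^2\Bigl(\sum\nolimits_j (\xi\epsilon_j^\ast)\epsilon_j\Bigr) = \iu\,\xi\bF.
\]
If \(x\beta = 0\) for all \(x \in E\), then \(\beta = \sum_j \epsilon_j^\ast\epsilon_j\beta = 0\).
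This cancellation rule gives uniqueness.
It also turns \(D^2(x\beta) = (D^2x)\beta\) into \(\beta\bF = \bF\beta\), and \(D(D^2x) = D^2(Dx)\) into \(\du_B\bF = 0\).
Finally, \(0 = D^2\bigl(\sum_j \epsilon_j^\ast\epsilon_j\bigr) = -\iu\bF^\ast + \iu\bF\).
\end{proof}

\begin{definition}
Let \(\dPic_\kappa(B)\) be the full subcategory of \(\dPic(B)\) whose objects satisfy
\begin{equation}\label{eq:kappa}
	\forall x \in E, \quad x\bF = \kappa\,\bF x.
\end{equation}
\end{definition}

This condition is invariant under isomorphism.
In~\cite{Cacic}, it is expressed through the Fr\"{o}hlich automorphism \(\hat{\Phi}\) of the graded centre of \(\Omega_B\), which is characterised by \(\hat{\Phi}(\beta)x = x\beta\) for all \(x \in E\).
Thus \eqref{eq:kappa} says that \(\hat{\Phi}(\bF) = \kappa\bF\), that is, that \((E,\sigma,\nabla)\) is flat or has \emph{vertical deformation parameter} \(\kappa\).

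\subsection{Total calculi}

We come to the main theorem.

\begin{theorem}[{\'{C}a\'{c}i\'{c}~\cite[Cor.\ 3.48]{Cacic}}]\label{thm:main}
The functor \(\cL \circ \Hor_\kappa\) takes values in \(\dPic_\kappa(B)\) and defines an equivalence of categories \(\Gauge_\kappa(B) \to \dPic_\kappa(B)\).
The bundle corresponding to \((E,\sigma,\nabla)\) is \((H[\vartheta],\du,\Pi)\), where \(H = H_E\) and
\begin{equation}\label{eq:total}
	\du h = Dh + \partial_\vartheta h, \qquad \du\vartheta = -\frac{\kappa}{2\pi}\bF, \qquad \Pi(h + \vartheta h') = h \qquad (h,h' \in H).
\end{equation}
\end{theorem}

We first show that every bundle with connection has the form \eqref{eq:total}, and then that \eqref{eq:total} defines a bundle with connection whenever \eqref{eq:kappa} holds.

\begin{lemma}[{cf.\ \DJ{}ur\dj{}evi\'{c}~\cite[Thm 4.12]{Dj97}}]\label{lem:split}
Let \((\Omega,\du,\Pi)\) be an object of \(\Gauge_\kappa(B)\), let \((H,D) \coloneqq \Hor_\kappa(\Omega,\du,\Pi)\), and let \(\bF\) be the curvature of \(\cL(H,D)\).
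Then \eqref{eq:kappa} holds, and there exists \(\vartheta \in \Omega^1_0\) such that \(\Omega = H[\vartheta]\) and \eqref{eq:total} holds.
\end{lemma}

\begin{proof}
Since \(\ver\) is a morphism that fixes \(H\), we have \(\ver(\du h) = \du h + \partial_t h\) for all \(h \in H\).
Hence the element
\[
	\vartheta \coloneqq \frac{1}{2\pi\iu}\sum\nolimits_i (\du e_i - De_i)e_i^\ast
\]
of the \(\ast\)-ideal \(\ker\Pi\) satisfies \(\ver\vartheta = \vartheta + t\).
For \(h \in H_k\), each of
\[
	\vartheta^\ast - \vartheta, \qquad \vartheta^2, \qquad \vartheta h - (-1)^{|h|}\kappa^{-k}h\vartheta, \qquad \du h - Dh - 2\pi\iu[k]\vartheta h
\]
lies in \(\ker\Pi\) and, by \eqref{eq:skew}, is fixed by \(\ver\).
As \(H \cap \ker\Pi = 0\), all four vanish.
Therefore \(H + \vartheta H\) is a subalgebra containing \(P\) and \(\du P\), so it equals \(\Omega\).
If \(h + \vartheta h' = 0\), then applying \(\ver - \id\) gives \(th' = 0\), so that \(h' = h = 0\).
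Thus \(\Omega = H[\vartheta]\), and the first and third formulas of \eqref{eq:total} hold.

Since \(\vartheta\) has weight \(0\), we have \(\ver(\du\vartheta) = \du\vartheta + \partial_t\vartheta = \du\vartheta\), so that \(\du\vartheta \in H_0 = \Omega_B\).
Let \(x \in P_1\).
Applying \(\Pi \circ \du\) to \(x\vartheta = \kappa\vartheta x\) and then to \(\du x = Dx + 2\pi\iu\vartheta x\) gives
\[
	x\,\du\vartheta = \kappa(\du\vartheta)x, \qquad 0 = D^2x + 2\pi\iu(\du\vartheta)x = \iu\,x\bigl(\bF + 2\pi\kappa^{-1}\du\vartheta\bigr).
\]
Cancelling \(x\) in the second equation, as in Proposition-Definition~\ref{propdef:curvature}, gives the formula for \(\du\vartheta\).
The first equation then becomes \eqref{eq:kappa}.
\end{proof}

\begin{lemma}[{cf.\ \DJ{}ur\dj{}evi\'{c}~\cite[\S 6.5]{Dj97}}]\label{lem:build}
Let \((E,\sigma,\nabla)\) be an object of \(\dPic_\kappa(B)\), and let \(H \coloneqq H_E\).
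Then \eqref{eq:total} defines an object \((H[\vartheta],\du,\Pi)\) of \(\Gauge_\kappa(B)\) whose image under \(\Hor_\kappa\) is \((H,D)\).
\end{lemma}

\begin{proof}
First, observe that
\begin{equation}\label{eq:commute}
	\forall k \in \bZ, \, \forall h \in H_k, \quad \bF h = \kappa^{-k}h\bF.
\end{equation}
Indeed, this holds on \(\Omega_B\) by centrality, on \(E\) by \eqref{eq:kappa}, and on \(E^\ast\) by taking adjoints, and it is stable under products.

Now \(D + \partial_\vartheta : H \to H[\vartheta]\) is a graded derivation.
To extend it with the prescribed value of \(\du\vartheta\), we must check that the Leibniz rule respects the relations \eqref{eq:skew}.
It sends \(\vartheta^2\) to \((\du\vartheta)\vartheta - \vartheta\,\du\vartheta\), which vanishes since \(\bF\) has degree \(2\) and weight \(0\).
For \(h \in H_k\), it sends \(\vartheta h - (-1)^{|h|}\kappa^{-k}h\vartheta\) to
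\[
	\bigl((\du\vartheta)h - \kappa^{-k}h\,\du\vartheta\bigr) - \bigl(\vartheta\,\du h - (-1)^{|h|+1}\kappa^{-k}(\du h)\vartheta\bigr),
\]
which vanishes by \eqref{eq:commute} and \eqref{eq:skew}.
Hence \(\du\) is well defined.
It commutes with \(\ast\) because it does so on \(H\) and on \(\vartheta\).

Next, the derivation \(\du^2\) vanishes on \(\Omega_B\), and it vanishes on \(\vartheta\) since \(\du_B\bF = 0\).
For \(x \in E\), we have
\[
	\du^2x = \du(Dx + 2\pi\iu\vartheta x) = D^2x + 2\pi\iu\bigl(\vartheta Dx + (\du\vartheta)x - \vartheta Dx\bigr) = \iu(x\bF - \kappa\bF x) = 0.
\]
As \(\Omega_B\), \(E\) and \(\vartheta\) generate the \(\ast\)-algebra \(H[\vartheta]\), it follows that \(\du^2 = 0\).
The subalgebra generated by \(P = H^0\) and \(\du P\) contains \(\Omega_B\), hence \(H = P\cdot\Omega_B\), and hence \(2\pi\iu\vartheta = \sum_i (\du e_i - De_i)e_i^\ast\).
Thus \((H[\vartheta],\du)\) is a \(\ast\)-exterior algebra.

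Finally, the element \(\vartheta + t\) of \(H[\vartheta][t]\) satisfies the relations \eqref{eq:skew} over \(H\).
Hence \(\ver(h + \vartheta h') \coloneqq h + (\vartheta + t)h'\) defines an equivariant homomorphism of graded \(\ast\)-algebras.
It intertwines the derivations, since \(\ver(\du h) = \du h + \partial_t h\) for \(h \in H\) and \(\ver(\du\vartheta) = \du\vartheta\).
Its fixed elements are exactly those of \(H\), which gives conditions (2) and (3) of Definition~\ref{def:gauge}.
Condition (4) holds because \(\vartheta H\) is a \(\ast\)-ideal of square zero, and \(\Pi(\du h) = Dh\) by \eqref{eq:total}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:split}, the functor \(\cL \circ \Hor_\kappa\) takes values in \(\dPic_\kappa(B)\).
By Lemma~\ref{lem:build}, it is essentially surjective onto this category, with the stated preimages.
By Theorem~\ref{thm:horizontal}, it remains to show that \(\Hor_\kappa\) is fully faithful.

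It is faithful because a \(\ast\)-exterior algebra is generated by \(P\) and \(\du P\).
To see that it is full, use Lemma~\ref{lem:split} to write two objects of \(\Gauge_\kappa(B)\) as \(H[\vartheta]\) and \(H'[\vartheta']\), and let \(f : (H,D) \to (H',D')\) be an arrow.
Since \(f\) fixes \(\Omega_B\) and intertwines \(D^2\) with \((D')^2\), the two curvatures agree.
By \eqref{eq:skew} and \eqref{eq:total}, the map \(h + \vartheta h_1 \mapsto f(h) + \vartheta'f(h_1)\) is therefore an arrow of \(\Gauge_\kappa(B)\) that extends \(f\).
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:split} does not use the requirement \((\omega - \Pi\omega)^2 = 0\) of Definition~\ref{def:gauge}, and it shows that \(\ker\Pi = \vartheta H\) has square zero.
That requirement therefore follows from the others.
\end{remark}

\begin{example}[{cf.\ \'{C}a\'{c}i\'{c}~\cite[\S 3.4]{Cacic}}]
For the \(q\)-monopole, \(\bF\) is a non-zero multiple of \(e^+e^-\), where \(xe^\pm = q\,e^\pm x\) for \(x \in E\).
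Hence \eqref{eq:kappa} holds exactly for \(\kappa = q^2\).
For a Heisenberg line bimodule of rank \(r \neq 1\) over an NC \(2\)-torus with real multiplication, \(\bF\) is a non-zero multiple of \(e^1e^2\), where \(xe^j = r\,e^jx\).
Hence \eqref{eq:kappa} holds exactly for \(\kappa = r^2\).
These are the deformation parameters found in~\cite{Cacic}.
\end{example}

\end{document}
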